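\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}

\let\eps\varepsilon
\let\subset\subseteq
\def\Prob{\mathbb{P}}\def\Exp{\mathbb{E}}
\def\cA{\mathcal{A}}\def\cB{\mathcal{B}}\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}\def\cF{\mathcal{F}}\def\cK{\mathcal{K}}
\def\cN{\mathcal{N}}\def\cP{\mathcal{P}}\def\cR{\mathcal{R}}
\def\cT{\mathcal{T}}\def\cW{\mathcal{W}}\def\cX{\mathcal{X}}
\def\cY{\mathcal{Y}}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\Bin}{Bin}

\title{Exactly Tur\'annical hypergraphs for random graphs}
\author{Claude}
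\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
An $r$-uniform hypergraph $\cR$ is \emph{exactly Tur\'annical} for a graph $G$ if every subgraph of $G$ that is larger than all its $(r-1)$-partite subgraphs contains a $K_r$ on a hyperedge of $\cR$. Allen, B\"ottcher, Hladk\'y and Piguet raised the problem of deciding when a random hypergraph has this property for $G(n,q)$.

Firstly, we find the sharp threshold whenever $nq(1-q)$ exceeds a large constant. This hypothesis cannot be omitted.

Secondly, for $nq(1-q)\ge n^{\Omega(1)}$ we describe the critical window: the largest admissible subgraph exceeds the largest $(r-1)$-partite one by an asymptotically Poisson number of edges. This is new even when all cliques are forbidden, where it refines the theorems of DeMarco and Kahn and of Hoshen, Samotij and Zhukovskii.

Thirdly, our main tool settles the remaining range of a conjecture of DeMarco and Kahn on how maximum cuts divide neighbourhoods.
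\end{abstract}
\maketitle

\section{Introduction}

In 1941 Tur\'an~\cite{Tur} showed that the cheapest way to rid a complete graph of its $r$-cliques is to make it $(r-1)$-partite. Fix $r\ge3$, and let $b(G)$ be the largest number of edges in an $(r-1)$-partite subgraph of $G$.

\begin{theorem}[Tur\'an~\cite{Tur}]
A $K_r$-free subgraph of $K_n$ has at most $b(K_n)$ edges.
\end{theorem}

Randomness has been brought into this theorem in two ways. The first is to replace $K_n$ by the random graph $G(n,q)$. The approximate form of the resulting problem was solved by Schacht~\cite{Sch} and by Conlon and Gowers~\cite{CG}. Its exact form goes back to Babai, Simonovits and Spencer~\cite{BSS}. After work of Brightwell, Panagiotou and Steger~\cite{BPS}, the order of the threshold was found by DeMarco and Kahn~\cite{DK1,DK2}. The leading constant was determined by Hoshen and Samotij~\cite{HS} and by Hoshen, Samotij and Zhukovskii~\cite{HSZ}; see also~\cite{Hos} for the Fano plane.

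The second way, introduced by Allen, B\"ottcher, Hladk\'y and Piguet~\cite{ABHP}, is to forbid only some of the cliques.

\begin{definition}[Tur\'annical for $G$~\cite{ABHP}]
Let $G$ be a graph and $\cR$ an $r$-uniform hypergraph on the same vertices. A \emph{restricted clique} is a hyperedge of $\cR$ which spans a $K_r$ in $G$. A subgraph of $G$ is \emph{detected} if it contains all edges of some restricted clique. We write $\ex(G,\cR)$ for the largest number of edges in an undetected subgraph, and call $\cR$ \emph{(exactly) Tur\'annical for $G$} if $\ex(G,\cR)=b(G)$.
\end{definition}

Let $\cR^{(r)}(n,p)$ contain each $r$-subset of $[n]$ independently with probability $p$. It is shown in~\cite{ABHP} that the threshold for this hypergraph to be Tur\'annical for $K_n$ has order $n^{3-r}$. For $G(n,q)$ that paper finds the threshold of the approximate property, in which $b(G)$ is replaced by $(1+\eps)\frac{r-2}{r-1}e(G)$, and leaves the exact property as an open problem. This problem is our subject.

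The evolution of the threshold as $q$ decreases from $1$ is not what the case of $K_n$ might suggest. The threshold keeps the order $n^{3-r}$ while $1-q$ is a small multiple of $1/n$. By the time $1-q$ is a large multiple of $1/n$ it has dropped to $n^{2-r}\log n$. From then on it grows, and it reaches $1$ at the density found by DeMarco and Kahn. The reason for the drop is that $K_n$ has so many maximum cuts that one of them can be tailored to the hyperedges through a given pair. A linear number of random non-edges destroys this freedom.

\smallskip
\noindent{\bf Organisation.} Section~\ref{sec:results} contains the statements of our results, and Section~\ref{sec:complete} treats almost complete graphs. In Section~\ref{sec:cuts} we study large cuts in $G(n,q)$. We use them in Section~\ref{sec:one} to prove the $1$-statement of our main theorem. Section~\ref{sec:window} deals with the critical window and the $0$-statement. In Section~\ref{sec:conc} we list what remains open.

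\section{Results}\label{sec:results}

Throughout, $G=G(n,q)$ and $\cR=\cR^{(r)}(n,p)$ are independent, $p$ and $q$ depend on $n$, and a.a.s.\ stands for asymptotically almost surely. The relevant parameter is
\[
\lambda:=p\,q^{\binom r2-1}\Big(\frac n{r-1}\Big)^{r-2}.
\]
Given a balanced $(r-1)$-partition and an edge inside one class, this is asymptotically the expected number of restricted cliques which contain the edge and meet all other classes.

\subsection{The sharp threshold}
The approximate threshold of~\cite{ABHP} lies at $\lambda=\Theta(1)$. Our main theorem locates the exact one.

\begin{theorem}\label{thm:main}
For every $r\ge3$ and $\gamma>0$ there is $C$ such that, whenever $nq(1-q)\ge C$,
\[
\lim_{n\to\infty}\Prob\big(\text{$\cR$ is Tur\'annical for $G$}\big)=
\begin{cases}
0&\text{if $\lambda\le(1-\gamma)\log(n^2q)$},\\
1&\text{if $\lambda\ge(1+\gamma)\log(n^2q)$}.
\end{cases}
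\]
In the second case a.a.s.\ every largest undetected subgraph of $G$ is $(r-1)$-partite. The $0$-statement requires only $nq\ge C$.
\end{theorem}

For $p=1$ this is the sharp threshold for cliques from~\cite{HS,HSZ}. Our proof does not use those results.

\subsection{The critical window}
Unless $q$ is extremely close to $1$ we can be much more precise.

\begin{theorem}\label{thm:window}
Fix $r\ge3$, $\xi\in(0,1)$ and $c\in\mathbb R$. If $nq(1-q)\ge n^\xi$ and
\[
\lambda=\log\frac{n^2q}{2(r-1)}+c+o(1),
\]
then $\ex(G,\cR)-b(G)$ converges in distribution to a Poisson variable with mean $e^{-c}$. In particular, $\cR$ is Tur\'annical for $G$ with probability tending to $\exp(-e^{-c})$.
\end{theorem}

Taking $p=1$ gives the critical window for Tur\'an's theorem in random graphs. To our knowledge only the leading term of the threshold was known before, even for triangles.

\begin{corollary}
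Let $q\ge1/n$ satisfy $q^{\binom r2-1}(\frac n{r-1})^{r-2}=\log\frac{n^2q}{2(r-1)}+c+o(1)$. Then the probability that no $K_r$-free subgraph of $G(n,q)$ has more than $b(G(n,q))$ edges tends to $\exp(-e^{-c})$.
\end{corollary}

\subsection{Almost complete graphs}
The condition on $1-q$ in Theorem~\ref{thm:main} is best possible up to the value of $C$.

\begin{proposition}\label{prop:complete}
Let $c=1/(4r^2)$ and $1-q\le c/n$. If $p\le cn^{3-r}$, then a.a.s.\ $\cR$ is not Tur\'annical for $G$. On the other hand, a.a.s.\ every hypergraph which is Tur\'annical for $K_n$ is Tur\'annical for $G$.
\end{proposition}

By the result of~\cite{ABHP} for $K_n$, the threshold in this range therefore has order $n^{3-r}$.

\subsection{Neighbourhoods in maximum cuts}
DeMarco and Kahn~\cite[Conjecture~13.2]{DK2} conjectured that maximum cuts divide all neighbourhoods evenly once $q\gg\log n/n$. This was proved in~\cite{HSZ} for $q\gg(\log n)^2/n$. Our method covers the missing range.

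\begin{theorem}\label{thm:nbhd}
For every $k\ge2$ and $\eps>0$ there is $C$ such that for $C\log n/n\le q\le1/2$ a.a.s.\ every vertex of $G(n,q)$ has $(1/k\pm\eps)nq$ neighbours in each class of every maximum $k$-cut.
\end{theorem}

\section{Almost complete graphs}\label{sec:complete}

In this section we adapt the construction used for $K_n$ in~\cite{ABHP}.

\begin{proof}[Proof of Proposition~\ref{prop:complete}]
A.a.s.\ $G$ has at most $cn$ non-edges. Then their ends fit into one class of a balanced complete $(r-1)$-partite graph $T$ on $[n]$. Hence $T\subset G$ and $b(G)=b(K_n)$, which implies the second assertion.

Now let $p\le cn^{3-r}$ and fix an edge $uv$ of $G$. A.a.s.\ at most $2cn$ hyperedges contain $u$ and $v$. These hyperedges, the non-edges and $uv$ cover at most $2+2(r-1)cn<n/(r-1)$ vertices, so we can choose $T$ with all of them in one class. Every $K_r$ in $T+uv$ contains $uv$ and meets all classes, so it is not a hyperedge. Thus $T+uv$ is undetected.
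\end{proof}

\section{Large cuts in random graphs}\label{sec:cuts}

In this section we show that the nearly maximum cuts of $G$ have little freedom on a random set of vertices. From now on $n$ is large, graphs are identified with their edge sets, and
\[
k:=r-1,\qquad \theta:=1-1/k,\qquad N:=\tbinom n2.
\]

For a partition $\cP$ of $[n]$, let $\ext\cP$ be the set of pairs which it separates and $\Int\cP$ the set of the other, \emph{internal}, pairs. A \emph{cut} is a map $\sigma\colon[n]\to[k]$, which we also view as a partition into classes $V_1,\dots,V_k$. It is \emph{$\alpha$-balanced} if all $|V_i|=(1\pm\alpha)n/k$. Note that
\begin{equation}\label{eq:ext}
|\ext\sigma|=\tfrac12\theta n^2-\tfrac12\sum\nolimits_i\big(|V_i|-n/k\big)^2.
\end{equation}
The \emph{deficit} of $\sigma$ is $\df_G(\sigma):=b(G)-|G\cap\ext\sigma|$, and $\cC_d(G)$ is the set of cuts with deficit at most $d$. For each graph $G$ we fix a maximum cut $\sigma_G$. We often use that adding or deleting an edge changes each deficit by at most one.

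Call $G$ \emph{$\delta$-uniform} if $|G\cap\ext\cP|=q|\ext\cP|\pm\delta q(1-q)N$ for all partitions $\cP$ of $[n]$, into any number of classes.

\begin{lemma}\label{lem:unif}
Let $\delta\le1/50$ and $\delta^2nq(1-q)\ge50$. Then $G(n,q)$ is $\delta$-uniform with probability at least $1-e^{-n}$. In a $\delta$-uniform graph every cut $\sigma$ with deficit at most $\delta qN$ is $2k\sqrt\delta$-balanced and satisfies $(\theta-3\delta)N\le|\ext\sigma|\le(\theta+\delta)N$.
\end{lemma}
\begin{proof}
By Bernstein's inequality, with probability at least $1-2^{n+1}e^{-\delta^2q(1-q)N/10}$ the required estimate holds with $\delta/2$ for all partitions into two classes. If the classes of any $\cP$ are merged at random into two, then each pair of $\ext\cP$ is separated with probability $1/2$. Taking expectations gives the estimate for $\cP$.

Comparing $\sigma$ with an equipartition, which separates at least $\theta N$ pairs, gives $|\ext\sigma|\ge(\theta-3\delta)N$. The rest follows from~\eqref{eq:ext}.
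\end{proof}

Let $s_G(a,d)$ be the probability that $a$ independent uniformly random pairs are all separated by one cut from $\cC_d(G)$. A single balanced cut contributes about $\theta^a$. The next lemma says that the whole of $\cC_d(G)$ contributes little more. Its case $a=\ell=1$ is essentially the rigidity argument of~\cite{HSZ}, which builds on~\cite{BPS,DK2}. The new point is to treat many pairs at once.

\begin{lemma}\label{lem:sep}
Let $\delta\le1/100$ and $\delta^2nq(1-q)\ge50$. Let $a,\ell\ge1$ and $d\ge0$ be integers, put $R:=\lfloor d/\ell\rfloor+1$, and suppose that $Ra+d\le\delta q(1-q)N$. Then
\[
\Exp\big[s_G(a,d)\mathbf 1_{\{G\text{ is $\delta$-uniform}\}}\big]\le e^{20\delta Ra}\,\Prob\big(\Bin(a,1/k-\delta)<\ell\big).
\]
\end{lemma}
\begin{proof}
For $0\le i\le R$ call an $a$-tuple of pairs \emph{$i$-feasible} for $G$ if fewer than $\ell$ of its entries lie in $\Int\sigma_G$, or if some cut in $\cC_{d-i\ell}(G)$ separates all its entries. Let $t_i$ be the number of such tuples. Let $t_i^+$ and $t_i^-$ count those which consist of distinct edges and of distinct non-edges, respectively.

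Suppose that $G$ is $2\delta$-uniform, and fix all entries of a tuple but one. The values of the remaining entry which make the tuple $i$-feasible form either the set of all pairs, or a union of sets $\ext\sigma$ with $\sigma\in\cC_d(G)$. So they form the empty set or a set $\ext\cP$, and $|\ext\cP|\ge N/3$ by Lemma~\ref{lem:unif}. Such a set contains $(1\pm9\delta)q|\ext\cP|$ edges and $(1\pm9\delta)(1-q)|\ext\cP|$ non-edges, even when $a$ given pairs are excluded. Restricting the entries one after another, we obtain
\begin{equation}\label{eq:hybrid}
t_i^-\ge(1-9\delta)^a(1-q)^at_i\qquad\text{and}\qquad t_i^+\le(1+9\delta)^aq^at_i.
\end{equation}

Now let $i<R$, let $T$ be counted by $t_i^-(G)$, and put $G':=G\cup T$. We claim that $T$ is $(i+1)$-feasible for $G'$. This is clear if $y:=|T\cap\Int\sigma_{G'}|<\ell$, so let $y\ge\ell$. Every cut $\sigma$ satisfies
\[
0\le\df_{G'}(\sigma)\le\df_G(\sigma)-y+|T\cap\Int\sigma|.
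\]
With $\sigma=\sigma_G$ this gives $|T\cap\Int\sigma_G|\ge\ell$. Hence some $\sigma\in\cC_{d-i\ell}(G)$ separates all of $T$, and this cut lies in $\cC_{d-(i+1)\ell}(G')$, as claimed.

Let $U_i$ be the indicator of being $\delta_i$-uniform, where $\delta_i:=\delta+ia/(q(1-q)N)\le2\delta$. Then $U_i(G)\le U_{i+1}(G')$. The map $(G,T)\mapsto(G',T)$ is injective, and $G'$ is $(q/(1-q))^a$ times as likely as $G$. Therefore
\[
(1-q)^{-a}\,\Exp[t_i^-U_i]\le q^{-a}\,\Exp[t_{i+1}^+U_{i+1}],
\]
and~\eqref{eq:hybrid} yields $\Exp[t_iU_i]\le e^{20\delta a}\Exp[t_{i+1}U_{i+1}]$. Finally, $s_G(a,d)\le t_0/N^a$. Since $d-R\ell<0$ and $|\Int\sigma_G|\ge(1/k-\delta)N$, we also have $t_R/N^a\le\Prob(\Bin(a,1/k-\delta)<\ell)$.
\end{proof}

We draw two consequences. The first says that every large cut agrees with one of a few reference cuts, except on a set which a random sample hardly meets.

\begin{definition}[tame]
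A graph $G$ is \emph{$(d,t,\alpha)$-tame} if there are a family $\cN$ of at most $e^{\alpha t}$ $\alpha$-balanced cuts and a set $\cB\subset[n]^t$ with $|\cB|\le(\alpha n)^t$ such that the following holds. For every $\alpha$-balanced $\sigma\in\cC_d(G)$ there is $\rho\in\cN$ with $\{x\colon\sigma(x)\ne\rho(x)\}^t\subset\cB$.
\end{definition}

Changing $u$ pairs in a $(d,t,\alpha)$-tame graph leaves it $(d-u,t,\alpha)$-tame.

\begin{lemma}\label{lem:tame}
For all $\alpha\in(0,1)$ and $K\in\mathbb N$ there is $C$ such that, if $nq(1-q)\ge C$, then a.a.s.\ $G$ is $(Kt,t,\alpha)$-tame for all integers $t\ge\sqrt{\log n}$.
\end{lemma}
\begin{proof}
If $t\ge(n\log k)/\alpha$, let $\cN$ consist of all $\alpha$-balanced cuts and let $\cB=\emptyset$. So assume that $t$ is smaller. Put $M:=\lceil4k/\alpha\rceil$ and $a:=Mt$. Choose $\eta,\beta,\eps,\delta,1/C$ in this order, each small in terms of $k,K,M$ and its predecessors.

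Lemma~\ref{lem:sep} with $d=Kt$ and $\ell=\lceil\eps^2a\rceil$ has $R\le K/\eps^2+1$, and it bounds the expectation by $(\theta+\eps/2)^a$. By Markov's inequality and a union bound over $t$, a.a.s.\ $G$ is $\delta$-uniform and
\begin{equation}\label{eq:s}
s_G(a,Kt)\le(\theta+\eps)^a
\end{equation}
for all $t$ in question. Fix such $G$ and $t$. Lemma~\ref{lem:unif} applies to all cuts in $\cC:=\cC_{Kt}(G)$.

Call $\sigma,\sigma'\in\cC$ \emph{close} if, after renaming classes, they differ on at most $\eta n$ vertices. Match each class $V'$ of $\sigma'$ to a class of $\sigma$ which meets it most, and call the vertices of $V'$ outside that class \emph{stray}. If at most $\eta n$ vertices are stray, then the matching is a bijection by balancedness, and the cuts are close. Each stray vertex forms a pair of $\ext\sigma\cap\Int\sigma'$ with at least $n/(2k^2)$ vertices which are not stray. So cuts which are not close satisfy $|\ext\sigma\cap\ext\sigma'|\le(\theta+\delta-\eta/k^2)N$.

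If $\cC$ contained $L=\lceil e^{\beta a}\rceil$ cuts of which no two are close, then inclusion--exclusion would give
\[
s_G(a,Kt)\ge L(\theta-3\delta)^a-L^2(\theta+\delta-\eta/k^2)^a\ge\tfrac12e^{\beta a}(\theta-3\delta)^a,
\]
contrary to~\eqref{eq:s}. Take a maximal family with no two members close, and let $\cN$ consist of all renamings of its members. Then $|\cN|\le k!\,e^{\beta a}\le\min\{e^{\alpha t},2^{t/2}\}$.

For $\rho\in\cN$ let $\cB_\rho$ be the set of tuples $(x_1,\dots,x_t)$ for which some $\sigma\in\cC$ differs from $\rho$ on every $x_i$, and on at most $\eta n$ vertices altogether. Given such a tuple and its cut $\sigma$, we build $a$-tuples of pairs separated by $\sigma$. Choose $t$ positions, and fill the $i$th of them with a pair $x_iy_i$ such that $\sigma(y_i)=\rho(y_i)=\rho(x_i)$. There are at least $n/(2k)$ choices for $y_i$. Fill the other positions from $\ext\sigma\cap\ext\rho$, which has at least $(\theta-3\eta)N$ elements. The chosen positions are exactly those occupied by pairs of $\Int\rho$, so each $a$-tuple is built at most $2^t$ times. Hence
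\[
(\theta+\eps)^aN^a\ge\binom at|\cB_\rho|\Big(\frac n{4k}\Big)^t(\theta-3\eta)^aN^{a-t}.
\]
Since $\binom at\ge M^t$ and $\big(\frac{\theta+\eps}{\theta-3\eta}\big)^M\le\sqrt2$, we get $|\cB_\rho|\le2^{t/2}(2kn/M)^t$. The union $\cB$ of the sets $\cB_\rho$ thus has at most $(4kn/M)^t\le(\alpha n)^t$ elements.
\end{proof}

The second consequence is the existence of a core in the sense of~\cite{DK2,HSZ}, with $q$ allowed to be close to $1$. Given $\xi\in(0,1)$, put $\zeta:=\xi/8$. A \emph{$d$-core} of $G$ consists of disjoint sets $S_1,\dots,S_k$, each of size at least $n/k-n^{1-\zeta}$, which lie in $k$ different classes of every cut in $\cC_d(G)$. After changing $u$ pairs it is still a $(d-u)$-core.

\begin{lemma}\label{lem:core}
If $nq(1-q)\ge n^\xi$, then a.a.s.\ $G$ has a $6n^\zeta$-core.
\end{lemma}
\begin{proof}
Let $\delta:=n^{-\xi/3}$ and $d:=\lceil6n^\zeta\rceil$. For $\delta$-uniform $G$ we have $s_G(1,d)\ge\theta-3\delta$. By Lemma~\ref{lem:sep} with $a=\ell=1$, the excess over this bound has expectation $O(\delta d)=o(n^{-\xi/6})$. So a.a.s.\ $s_G(1,d)\le\theta+n^{-\xi/6}$. Then the common refinement $\cP$ of all cuts in $\cC_d(G)$ separates only $O(n^{2-\xi/6})$ pairs of $\Int\sigma_G$.

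Let $S_i$ be the largest class of $\cP$ inside the class $V_i$ of $\sigma_G$. At least $|V_i||V_i\setminus S_i|/2$ pairs in $V_i$ are separated by $\cP$, so $|V_i\setminus S_i|=O(n^{1-\xi/6})$. All cuts in $\cC_d(G)$ are $O(n^{-\xi/6})$-balanced. Hence the sets $S_i$ are large enough, and no two of them share a class of such a cut.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nbhd}]
We may assume $\eps<1$. Let $t:=\lceil\eps nq/2\rceil$ and let $\alpha$ be small in terms of $\eps$. A.a.s.\ $G$ is $(4nq,t,\alpha)$-tame, has maximum degree at most $2nq$, and has only $\alpha$-balanced maximum cuts. Let $G_v$ arise by deleting the edges at $v$. Then $G_v$ is $(2nq,t,\alpha)$-tame, and $\cC_{2nq}(G_v)$ contains all maximum cuts of $G$.

Condition on a tame $G_v$, with its $\cN$ and $\cB$, and expose the neighbourhood of $v$. It contains a $t$-set all of whose orderings lie in $\cB$ with probability at most $(\alpha nq)^t/t!\le e^{-t}$. By Chernoff's bound, some class of some $\rho\in\cN$ fails to contain $(1/k\pm\eps/2)nq$ neighbours with probability at most $2ke^{\alpha t}e^{-\Omega(\eps^2nq)}$. Both bounds are $o(1/n)$ when $C$ is large. If neither event occurs, then every maximum cut agrees with some $\rho\in\cN$ on all but at most $t-1$ neighbours of $v$, and the theorem follows.
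\end{proof}

\section{Tur\'annical hypergraphs for random graphs}\label{sec:one}

In this section we prove the $1$-statement of Theorem~\ref{thm:main}. We derive it from a bound which is also useful slightly below the threshold.

\begin{proposition}\label{prop:few}
For every $\gamma\in(0,1)$ there is $C$ such that the following holds if $nq(1-q)\ge C$ and $\frac12\log n\le\lambda\le5\log n$. A.a.s.\ every undetected $F\subset G$ with $e(F)\ge b(G)$ can be made $k$-partite by deleting at most $n^2q\,e^{-(1-\gamma)\lambda}$ edges.
\end{proposition}

\begin{proof}[Proof of the $1$-statement of Theorem~\ref{thm:main}]
The property that every undetected $F$ with $e(F)\ge b(G)$ is $k$-partite survives the addition of hyperedges. So we may assume that $\gamma<1$ and $\lambda=(1+\gamma)\log(n^2q)$. Proposition~\ref{prop:few} with $\gamma/3$ then gives a bound smaller than $1$.
\end{proof}

As in~\cite{DK2,HS}, we start from a stability theorem and treat vertices of high and low internal degree separately. The main difference is that tameness replaces the correlation and switching arguments of those papers.

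We put $h:=\binom r2-1$ and $\pi:=pq^h$. If $\lambda=\Omega(1)$, then $q=\Omega(n^{-2/(r+1)})$. So the quantities $\phi_i:=n^{i-2}q^{\binom i2-1}=(nq^{(i+1)/2})^{i-2}$ satisfy
\begin{equation}\label{eq:phi}
\phi_2=1,\qquad \phi_i=\Omega\big(n^{1/(r+1)}\big)\ \ (3\le i\le r-1),\qquad
n^{r-i}pq^{\binom r2-\binom i2}=O(\lambda/\phi_i).
\end{equation}

We use Janson's inequalities~\cite{JLR}. Consider a family of subsets of a ground set whose elements are selected independently. Let $\mu$ be the expected number of fully selected members, and $\Lambda$ the expected number of ordered pairs of distinct, intersecting, fully selected members. Then no member is fully selected with probability at most
\begin{equation}\label{eq:janson}
\min\big\{e^{-\mu+\Lambda},\ e^{-\mu^2/(\mu+\Lambda)}\big\}.
\end{equation}
We combine this with a standard device which we call \emph{thinning}. If some $u$ edges meet all members of a family of cliques, then deleting each edge independently with probability $\eps$ destroys all of them with probability at least $\eps^u$.

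We also need the sparse removal lemma and the sparse stability theorem.

\begin{theorem}[Conlon \& Gowers~\cite{CG}; see also~\cite{CGSS}]\label{thm:CG}
For every $\beta>0$ there are $\eps,C>0$ such that for $q\ge Cn^{-2/(r+1)}$ the following hold a.a.s.
\begin{enumerate}
\item[(a)] Every subgraph of $G(n,q)$ with at most $\eps q^{\binom r2}n^r$ copies of $K_r$ can be made $K_r$-free by deleting at most $\beta qn^2$ edges.
\item[(b)] Every $K_r$-free subgraph with at least $(\theta-\eps)qN$ edges can be made $k$-partite by deleting at most $\beta qn^2$ edges.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:stab}
If $\lambda\to\infty$ and $\beta>0$, then a.a.s.\ every undetected $F\subset G$ with $e(F)\ge b(G)$ can be made $k$-partite by deleting at most $\beta qn^2$ edges.
\end{lemma}
\begin{proof}
Note that $q\gg n^{-2/(r+1)}$. Expose $G$, which a.a.s.\ has at most $2^{qn^2}$ subgraphs. For any fixed $\eps>0$, a subgraph with more than $\eps q^{\binom r2}n^r$ copies of $K_r$ is undetected with probability at most $e^{-\eps\lambda qn^2}$. So a.a.s.\ all such subgraphs are detected. Since $b(G)\ge\theta e(G)=(\theta-o(1))qN$, we can apply Theorem~\ref{thm:CG}(a), with a small enough parameter, and then~(b).
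\end{proof}

The next lemma deals with high degrees. It does not involve cuts.

\begin{lemma}\label{lem:high}
For every $\eta>0$ there is $\beta>0$ such that the following holds a.a.s.\ if $\frac12\log n\le\lambda\le5\log n$. Let $X$ be a set of $x$ vertices, where $1\le x\le\beta n$. For each $v\in X$ let $N_1(v),\dots,N_k(v)$ be disjoint sets of $\lceil\eta nq\rceil$ neighbours of $v$ outside $X$. Let $D$ be a set of at most $8xnq$ pairs. Then there is a restricted clique $\{v,y_1,\dots,y_k\}$ with $v\in X$ and $y_i\in N_i(v)$ in which no pair $y_iy_{i'}$ belongs to $D$.
\end{lemma}
\begin{proof}
We have $nq^2\ge\log n$, so a.a.s.\ all degrees are at most $2nq$ and all codegrees at most $10nq^2$. Fix $X$, expose the edges meeting it, and assume these bounds for the vertices of $X$. Fix the sets $N_i(v)$, for which there are at most $r^{2xnq}$ choices.

Thin the unexposed edges with $\eps=1/2$. The expected number of cliques of the required form is then $\mu=\Theta(\mu_0)$, where
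\[
\mu_0:=xp(nq)^kq^{\binom k2}=k^{r-2}\lambda xnq
\]
and the implied constants may depend on $\eta$. Two such cliques are dependent only if they share $i\ge2$ vertices outside $X$. Pairs with the same vertex $v$, for which $i\le k-1$, contribute to $\Lambda$ at most
\[
O\Big(x(nq)^{2k-i}p^2q^{2\binom k2-\binom i2}\Big)=O(\mu_0\lambda/\phi_{i+1})=o(\mu_0).
\]
Pairs with different vertices in $X$ contribute
\[
O\Big(x^2(nq^2)^i(nq)^{2k-2i}p^2q^{2\binom k2-\binom i2}\Big)=O\big(\mu_0^2/(n^2q\phi_i)\big).
\]
By~\eqref{eq:janson}, a set $D$ violating the assertion exists with probability at most
\[
2^{8xnq}\exp\big(-\Omega(\min\{\lambda xnq,\,n^2q\})\big).
\]
For small $\beta$ this allows a union bound over the sets $N_i(v)$, over $X$ and over $x$.
\end{proof}

For low degrees we need some more notation. We regard $\omega=(G,\cR)$ as a random set of \emph{coordinates}, namely pairs and $r$-sets. Conditioning on $Z\subset\omega$ gives the distribution of $\omega+Z:=\omega\cup Z$.

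Let $Q$ be a graph with $j$ edges, and let $\cK$ be the family of $r$-sets containing exactly one edge of $Q$. If $K\in\cK$ contains $f\in Q$, then the vertices of $K\setminus f$ are \emph{outer}, and $E(K)$ is the set of the $h$ pairs in $K$ other than $f$. We call $K$ \emph{present} if $K\in\cR$ and $E(K)\subset G$, which has probability $\pi$. Sets $K$ and $K'$ \emph{overlap} if $E(K)\cap E(K')\ne\emptyset$. For $\cA\subset\cK$, the configuration $\omega+\cA$ is obtained by making all members of $\cA$ present.

Each pair lies in $E(K)$ for at most $3\Delta(Q)n^{r-3}$ sets $K$. With $B:=k^{r-2}$, the present sets satisfy
\begin{equation}\label{eq:Lambda}
\mu=\pi|\cK|\le B\lambda j,\qquad
\Lambda=O\Big(\mu\lambda\Big(\frac{\Delta(Q)}{nq}+n^{-1/(r+1)}\Big)\Big).
\end{equation}
To see the second bound, fix $K$ and consider overlapping sets $K'$ with $|K\cap K'|=i<r$. If $K'$ contains the same edge of $Q$, then $i\ge3$, and such sets contribute $O(\lambda/\phi_i)$ given that $K$ is present. The others number $O(\Delta(Q)n^{r-i-1})$, and each is present with conditional probability $pq^{h-\binom i2}$. They contribute $O(\lambda\Delta(Q)/(nq\phi_i))$.

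Finally, fix a colouring $c\colon Q\to[k]$. A set $K\in\cK$ containing $f\in Q$ is \emph{$\sigma$-transversal} if $\sigma$ maps its outer vertices onto $[k]\setminus\{c(f)\}$.

\begin{lemma}\label{lem:low}
For every $\gamma>0$ there are $\eps,\alpha,\kappa\in(0,1)$ and $L,\lambda_0$ such that the following holds for $\lambda_0\le\lambda\le5\log n$. Let $Q$ be a coloured graph with $j\ge1$ edges and $\Delta(Q)\le\kappa nq/\lambda$. Put $w:=\lambda j$ and $t:=\lceil\eps w\rceil$, and let $d\ge0$. Let $\cE$ be the event that
\begin{enumerate}
\item[(i)] $G$ is $(d+Lw,t,\alpha)$-tame, and
\item[(ii)] for some $\alpha$-balanced $\sigma\in\cC_d(G)$, some set of at most $t$ pairs meets $E(K)$ for every present $\sigma$-transversal $K$.
\end{enumerate}
Then $\Prob(\cE\mid Z\subset\omega)\le e^{-(1-\gamma)w}$ for every set $Z$ of at most $w$ coordinates.
\end{lemma}
\begin{proof}
Put $L:=2(8Bh+1)$. Choose $\eps$ small in terms of $\gamma$, then $\alpha$ and $\kappa$ small in terms of $\eps$, and then $\lambda_0$ large. We write $\eps'$ for any quantity which is $O(\eps\log(1/\eps))$, with constant depending only on $r$.

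The \emph{weight} of a family $\cA\subset\cK$ is $\pi^{|\cA|}$. All families together weigh $(1+\pi)^{|\cK|}\le e^\mu$. Call $\cA$ \emph{avoidable} if $G$ is $(d+Lw/2,t,\alpha)$-tame and, for some $\alpha$-balanced $\sigma\in\cC_{d+Lw/2}(G)$, at most $t$ members of $\cA$ are $\sigma$-transversal.

\begin{claim}\label{cl:weight}
For every $G$ the avoidable families weigh at most $e^{\mu-w+\eps'w}$ in total.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:weight}]
Let $\cN$ and $\cB$ witness tameness. Let $\sigma$ show that $\cA$ is avoidable, and let $\rho\in\cN$ be its reference cut. Then either at most $2t$ members of $\cA$ are $\rho$-transversal, or $t$ members have an outer vertex on which $\sigma$ and $\rho$ differ.

Since $\rho$ is $\alpha$-balanced and $\Delta(Q)\le\kappa n$, the number of $\rho$-transversal sets is at least $(1-\eps)w/\pi$. We give each of them an extra factor $\eps$, and see that the families of the first kind weigh at most
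\[
|\cN|\,\eps^{-2t}\exp\big(\mu-(1-\eps)^2w\big)\le e^{\mu-w+\eps'w}.
\]
At most $(\alpha n)^t(jn^{r-3})^t$ sequences $K_1,\dots,K_t$ have outer vertices $x_i\in K_i$ with $(x_1,\dots,x_t)\in\cB$. A family of the second kind has $t$ members all of whose orderings are such sequences. So these families weigh at most $e^\mu(\alpha Bw)^t/t!\le e^{\mu-w}$.
\end{proof}

We have to bound $\Prob(\omega+Z\in\cE)$. Let $\cA$ be a maximal family of pairwise non-overlapping sets present in $\omega$. Such a family with $u$ members exists with probability at most $\mu^u/u!$. So $|\cA|\le8Bw$ except with probability $e^{-8w}$.

Fix a candidate $\cA$ of this size. It is present with probability $\pi^{|\cA|}$, and conditioning on this replaces $\omega$ by $\omega+\cA$. Suppose that $\cA$ is maximal in $\omega+\cA$ and that $\omega+\cA+Z\in\cE$. The graphs of $\omega$ and $\omega+\cA+Z$ differ in at most $Lw/2$ pairs, and the members of $\cA$ do not overlap. Hence $\cA$ is avoidable for the graph of $\omega$. Moreover $\cA$ is \emph{blocking}, meaning that every set present in $\omega$ overlaps a member of $\cA$. Consequently
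\begin{equation}\label{eq:decouple}
\Prob(\omega+Z\in\cE)\le e^{-8w}+\Exp W,
\end{equation}
where $W=W(\omega)$ is the total weight of the families which are avoidable and blocking.

Suppose first that $t$ pairwise non-overlapping sets are present in $\omega$. Their pairs form a set $E_0$ of size $ht$. In a blocking family at least $u:=\lceil t/h\rceil$ members $K$ have $E(K)\cap E_0\ne\emptyset$. There are at most $3ht\Delta(Q)n^{r-3}\le3hB\kappa t/\pi$ such sets in $\cK$. Since $\kappa$ is small,
\[
W\le e^\mu(3hB\kappa t)^u/u!\le e^{-w}.
\]
Otherwise some $ht$ pairs meet $E(K)$ for all present $K$. By thinning, \eqref{eq:janson} and~\eqref{eq:Lambda}, this has probability at most
\[
\eps^{-ht}\exp\big(-(1-\eps)^h\mu+\Lambda\big)\le e^{-\mu+\eps'w}.
\]
Together with Claim~\ref{cl:weight} we get $\Exp W\le e^{-w}+e^{-w+\eps'w}$, and~\eqref{eq:decouple} completes the proof.
\end{proof}

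\begin{proof}[Proof of Proposition~\ref{prop:few}]
Take $\eps,\alpha,\kappa,L$ from Lemma~\ref{lem:low} for $\gamma/3$. Put $\eta:=\eps\kappa/8$, choose $\beta$ sufficiently small, and then $C$ sufficiently large. We may assume that $\Delta(G)\le2nq$, and that the conclusions of Lemma~\ref{lem:stab}, of Lemma~\ref{lem:high} for $\eta/3$, and of Lemma~\ref{lem:tame} for $K=\lceil1+L/\eps\rceil$ hold. By Lemma~\ref{lem:unif} we may also assume that all cuts with deficit at most $\beta qn^2$ are $\alpha$-balanced.

Let $j_0:=n^2q\,e^{-(1-2\gamma/3)\lambda}$. We apply Lemma~\ref{lem:low} with $d=t$ and $Z=Q$. The probability that $Q\subset G$ and $\cE$ hold for some admissible coloured $Q$ with $j\ge j_0$ edges is at most
\[
\sum_{j\ge\max\{1,j_0\}}\binom Nj(kq)^je^{-(1-\gamma/3)\lambda j}\le\sum_{j\ge1}\big(ek\,e^{-\gamma\lambda/3}\big)^j=o(1).
\]
So we assume that there is no such $Q$.

Let $F$ be undetected with $e(F)\ge b(G)$, and let $\sigma$ be a maximum cut of $F$. Put
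\begin{equation}\label{eq:ID}
I:=F\cap\Int\sigma,\qquad D:=(G\setminus F)\cap\ext\sigma.
\end{equation}
Then $e(F)=b(G)-\df_G(\sigma)-|D|+|I|$. Hence $\df_G(\sigma)+|D|\le|I|\le\beta qn^2$, and $\sigma$ is $\alpha$-balanced. We have to bound $|I|$, and may assume $I\ne\emptyset$. Let $X$ be the set of vertices of degree at least $\eta nq$ in $I$, so $|X|\le2\beta n/\eta$.

Suppose that at least half of the edges of $I$ meet $X$. Then $|D|\le|I|\le4|X|nq$. As $\sigma$ is a maximum cut of $F$, each $v\in X$ has at least $\eta nq$ neighbours in $F$ in every class. By Chernoff's bound, a random subset $X'\subset X$ with positive probability has $|X'|\ge|X|/2$ and leaves at least $\eta nq/3$ of these neighbours outside $X'$, for every $v$ and every class. Lemma~\ref{lem:high} applied to $X'$ now gives a restricted clique in $F$, a contradiction.

So at least half of the edges of $I$ avoid $X$. By Vizing's theorem they split into at most $2\eta nq$ matchings. Let $Q$ be the union of the $\lfloor\kappa nq/\lambda\rfloor$ largest ones, or of all if there are fewer, and give each edge the colour of its class. Then
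\[
j:=|Q|\ge\min\{1,\kappa/(4\eta\lambda)\}\,|I|/2,
\]
so $|I|\le\eps\lambda j\le t$. Since $F$ is undetected, $D$ meets $E(K)$ for every present $\sigma$-transversal $K$. Thus $\cE$ holds for $Q$. It follows that $j<j_0$ and $|I|\le\lambda j_0\le n^2q\,e^{-(1-\gamma)\lambda}$.
\end{proof}

\section{The critical window}\label{sec:window}

In this section we prove Theorem~\ref{thm:window} and the $0$-statement of Theorem~\ref{thm:main}. Both come down to counting the edges which can be added to a maximum cut at no cost.

\begin{definition}[free, weak]
Let $f\in G\cap\Int\sigma$. A \emph{$\sigma$-clique on $f$} is a restricted clique whose only internal pair is $f$. We call $f$ \emph{free} for $\sigma$ if there is no such clique. We call it \emph{$\eps$-weak} for $\sigma$ if all such cliques can be destroyed by deleting at most $\eps\lambda$ edges other than $f$.
\end{definition}

Let $Y$ be the number of free edges for $\sigma_G$. If $f$ is one of them, then $(G\cap\ext\sigma_G)+f$ is undetected. So $\cR$ is not Tur\'annical for $G$ when $Y\ge1$.

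Until the last proof of this section we assume that $nq(1-q)\ge n^\xi$, $\lambda=\Omega(1)$ and $\lambda\le5\log n$. We put $d:=n^\zeta$ and let $\cX$ be the event that $G$ has a $4d$-core. It holds a.a.s.\ by Lemma~\ref{lem:core}.

On $\cX$ the graph $G$ is $(4d,t,\alpha)$-tame for any fixed $\alpha$ and all $t\ge(\log k!)/\alpha$. Indeed, let $\cN$ consist of the renamings of $\sigma_G$, and $\cB$ of all tuples of vertices outside the core. So Lemma~\ref{lem:low} has the following consequence. Fix $j$ and $\gamma>0$, and take the corresponding $\eps$. If $\lambda$ is large enough, then for all sets $Q$ of $j$ pairs and all sets $Z$ of boundedly many coordinates,
\begin{equation}\label{eq:weak}
\Prob\big(\cX,\text{ all of $Q$ is $\eps$-weak for some }\sigma\in\cC_d(G)\bigm|Z\subset\omega\big)\le k^je^{-(1-\gamma)\lambda j}.
\end{equation}
Let $\cF^\exists_Q$ be the event that $\cX$ holds and, for some $\sigma\in\cC_d(G)$, all pairs of $Q$ are free edges. Define $\cF^\forall_Q$ in the same way with `every' in place of `some'. Since $\gamma$ is arbitrary, \eqref{eq:weak} gives
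\begin{equation}\label{eq:crude}
\Prob(\cF^\exists_Q\mid Z\subset\omega)\le e^{-\lambda j}n^{o(1)},
\end{equation}
and this is trivially true for bounded $\lambda$ as well. The next lemma removes the error factor.

\begin{lemma}\label{lem:moments}
Fix $j$, and let $Q$ consist of $j$ disjoint pairs. Then both $\cF^\exists_Q$ and $\cF^\forall_Q$ have probability $(1+o(1))(qe^{-\lambda}/k)^j$.
\end{lemma}
\begin{proof}
Let $\cK$ be as in Section~\ref{sec:one}, and let $\cK(\omega)$ be the family of present sets. By~\eqref{eq:Lambda}, $\mu=O(\log n)$ and $\Lambda=n^{-\Omega(1)}$. Call a subfamily of $\cK$ \emph{simple} if it has at most $\log^2n$ members, and their outer vertices are all distinct and lie outside $V(Q)$. The members of a simple family do not overlap.

A \emph{defect} is a set with an outer vertex in $V(Q)$, or two sets with a common outer vertex. The expected number of present defects is $O(\lambda^2/n)+\Lambda=n^{-\Omega(1)}$. More than $\log^2n$ non-overlapping sets are present with probability $n^{-\omega(1)}$. We apply~\eqref{eq:crude} with $Z$ consisting of $Q$ and the coordinates of a defect, and obtain
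\begin{equation}\label{eq:nonsimple}
\Prob\big(\cF^\exists_Q,\ \cK(\omega)\text{ not simple}\bigm|Q\subset G\big)=o(e^{-\lambda j}).
\end{equation}

We now pass to a model in which the graph and the present sets are independent. Let $\cW$ be the event $\cK(\omega)=\emptyset$. Let $\omega^*$ be distributed as $\omega$ conditioned on $\cW$, and let $H$ be its graph. Independently, let $\cA$ contain each member of $\cK$ with probability $\pi$. Put $\omega^+:=\omega^*+Q+\cA$. Call the outcome \emph{clean} if $\cA$ is simple and $\cK(\omega^+)=\cA$. Write $\Prob^*$ for probabilities in this model.

\begin{claim}\label{cl:model}
For every event $\cF$,
\[
\Prob\big(\cF,\ \cK(\omega)\text{ simple}\bigm|Q\subset G\big)=(1+o(1))\,\Prob^*(\omega^+\in\cF,\text{ clean}).
\]
Moreover, $\Prob^*(\text{clean})=1-o(1)$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:model}]
Fix a simple family $\cA_0$. Let $\cY$ be the event that $\omega+Q+\cA_0$ lies in $\cF$ and has exactly the present sets $\cA_0$. It does not depend on the coordinates of $\cA_0$. On $\cY$, the event $\cW$ holds if and only if no member of $\cA_0$ is present. Hence
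\[
\Prob(\cF,\ \cK(\omega)=\cA_0\mid Q\subset G)=\pi^{|\cA_0|}\Prob(\cY)=\Big(\frac\pi{1-\pi}\Big)^{|\cA_0|}\Prob(\cW)\,\Prob(\cY\mid\cW).
\]
Summing over $\cA_0$ gives the first assertion with the factor $\Prob(\cW)(1-\pi)^{-|\cK|}$. This factor is $1+o(1)$ by the inequalities of Harris and Janson.

The family $\cA$ is a.a.s.\ simple, by the same count of defects. Fix a simple $\cA$, and let $U$ be the set of the $O(\log^2n)$ vertices covered by $Q$ and $\cA$. A set $K\notin\cA$ which is present in $\omega^+$ overlaps a member of $\cA$, so $i:=|K\cap U|\ge3$. By Harris' inequality, conditioning on $\cW$ does not make its presence more likely. By~\eqref{eq:phi}, the sets with $i<r$ contribute $O(|U|^r\lambda n^{-1/(r+1)})=o(1)$ in expectation. The only $r$-cliques in the graph formed by $Q$ and $\cA$ are the members of $\cA$. So a set with $i=r$ needs its own hyperedge and a further edge. These sets contribute at most $|U|^rpq\le|U|^r\pi^{1/h}=o(1)$.
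\end{proof}

Let $\cY_1$ be the event that $H$ has a $5d$-core covering $V(Q)$. Let $\cY_2$ be the event that $H$ has a $5d$-core such that each pair of $Q$ lies inside one of its sets.

\begin{claim}\label{cl:Y}
$\Prob^*(\cY_1)=1-o(1)$ and $\Prob^*(\cY_2)=k^{-j}+o(1)$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:Y}]
We use the monotone coupling familiar from Poisson approximation~\cite{BHJ}. As $\cW$ is decreasing, Harris' inequality shows that $G(n,q)$ stochastically dominates $H$. By Strassen's theorem~\cite{Str} we can couple $H$ with a copy $G'$ of $G(n,q)$ so that $H\subset G'$. For each pair $e$, Harris' inequality also gives
\[
\Prob^*(e\in H)=q\,\Prob(\omega+e\in\cW\mid\cW)\ge q-\pi\,|\{K\colon e\in E(K)\}|.
\]
Thus $\Exp|G'\setminus H|\le h\mu=o(d)$, and a.a.s.\ every $6d$-core of $G'$ is a $5d$-core of $H$.

By Lemma~\ref{lem:core} and the symmetry of $G'$ under permutations of $[n]$, a.a.s.\ $G'$ has a $6d$-core covering $V(Q)$. For the same reason, each pair of $Q$ lies inside one of its sets with probability $k^{-j}+o(1)$. Given such a core of $H$, this last event and $\cY_2$ are both equivalent to $Q\subset\Int\sigma_H$.
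\end{proof}

For a core $S=(S_1,\dots,S_k)$ and a colouring $c$ of $Q$, let $\cT(S,c)$ be the family of sets in $\cK$ which consist of some $f\in Q$ and one vertex from each $S_i$ with $i\ne c(f)$. Then $\pi|\cT(S,c)|=\lambda j+o(1)$. In a clean outcome, $H$ and the graph of $\omega^+$ differ in at most $d$ pairs.

For the upper bound, suppose that the outcome is clean and $\omega^+\in\cF^\exists_Q$, as witnessed by $\sigma$. Then $H$ has a $3d$-core. Fix one, $S$, depending only on $H$, and choose it to cover $V(Q)$ if $\cY_1$ holds. Since $\sigma\in\cC_{2d}(H)$, each $f\in Q$ shares its class with one set $S_{c(f)}$, and $\cA$ avoids $\cT(S,c)$. On $\cY_2$ there is just one possible $c$, and on $\cY_1\setminus\cY_2$ there is none. Otherwise there are at most $k^j$. As $\cA$ is independent of $H$, Claim~\ref{cl:Y} gives
\[
\Prob^*(\omega^+\in\cF^\exists_Q,\text{ clean})\le(k^{-j}+o(1))e^{-\lambda j}.
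\]

For the lower bound, suppose that $\cY_2$ holds, with core $S$ and the corresponding colouring $c$. Let $\cT$ consist of $\cT(S,c)$ and all sets in $\cK$ with a vertex outside the core. We still have $\pi|\cT|=\lambda j+o(1)$. If the outcome is clean and $\cA$ avoids $\cT$, then $\omega^+\in\cF^\forall_Q$. Indeed, $S$ is then a $4d$-core in $\omega^+$, and for $\sigma$ of deficit at most $d$ every $\sigma$-clique on a pair of $Q$ would belong to $\cA\cap\cT$. Given $\omega^*$, being clean and avoiding $\cT$ are both decreasing properties of $\cA$. By Harris' inequality and the two claims,
\[
\Prob^*(\omega^+\in\cF^\forall_Q,\text{ clean})\ge e^{-\lambda j+o(1)}\,\Prob^*(\cY_2,\text{ clean})=(k^{-j}-o(1))e^{-\lambda j}.
\]
Since $\cF^\forall_Q\subset\cF^\exists_Q$ and both events imply $Q\subset G$, the lemma follows from Claim~\ref{cl:model} and~\eqref{eq:nonsimple}.
\end{proof}

Put $\nu:=\frac{n^2q}{2k}e^{-\lambda}$. By~\eqref{eq:crude}, the $O(n^{2j-1})$ tuples of $j$ distinct pairs which are not disjoint contribute $o(\nu^j)$ to the $j$th factorial moment of $Y$ on $\cX$. So Lemma~\ref{lem:moments} gives, for each fixed $j$,
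\begin{equation}\label{eq:fact}
\Exp\big[Y(Y-1)\cdots(Y-j+1)\mathbf 1_{\cX}\big]=(1+o(1))\nu^j.
\end{equation}

It remains to show that free edges are the only way to beat a maximum cut. For this we need the restricted cliques to be locally sparse.

\begin{lemma}\label{lem:sparse}
There are $A,\tau>0$, depending only on $r$, such that a.a.s.\ for every set $U$ of at most $n^\tau$ vertices, at most $A|U|$ restricted cliques have three or more vertices in $U$.
\end{lemma}
\begin{proof}
We first find $A_1,\tau_1$ such that a.a.s.\ any $u\le n^{\tau_1}$ vertices span at most $A_1u$ restricted cliques. Since $\pi=O(\log n/n)$, we have $p\le n^{-1/3}$ or $q\le n^{-1/(2h)}$. Let $\tau_1$ be small. In the first case some $u$-set spans $12u$ hyperedges with probability at most $n^u(u^rp)^{12u}\le n^{-u}$. In the second case some $u$-set spans $8hu$ edges with probability at most $n^u(u^2q)^{8hu}\le n^{-u}$. So a.a.s.\ all these sets induce $16h$-degenerate graphs, which contain $O(u)$ copies of $K_r$.

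Put $J:=4r+4$ and $A:=A_1(rJ+1)$, and let $\tau$ be small. Suppose that $Au$ restricted cliques have three or more vertices in a set $U$ of size $u\le n^\tau$. By the first step they cover at least $rJu$ vertices outside $U$. So we can list $Ju$ of them such that each has between $3$ and $r-1$ vertices in the union of $U$ and the earlier ones. By~\eqref{eq:phi}, the expected number of such sets $U$ and lists is at most
\[
n^u\big(O(u^r\lambda n^{-1/(r+1)})\big)^{Ju}\le n^{-u}.
\]
We conclude by summing over $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:window}]
Here $\nu\to e^{-c}$. By~\eqref{eq:fact} and the method of moments, $Y$ converges to a Poisson variable with this mean. We show that a.a.s.\ $\ex(G,\cR)=b(G)+Y$.

By Lemma~\ref{lem:moments} with $j=1$, the expected number of pairs $f$ for which $\cF^\exists_{\{f\}}\setminus\cF^\forall_{\{f\}}$ holds is $o(1)$. So a.a.s.\ all cuts in $\cC_d(G)$ have the same $Y$ free edges.

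Take $\eps$ as in~\eqref{eq:weak} for $j=2$ and $\gamma=1/4$, and write `weak' for `$\eps$-weak'. A \emph{chain} is a sequence of at most four restricted cliques in which consecutive ones share an edge. By~\eqref{eq:phi} the expected number of chains is $O(n^2q\lambda^4)$. We apply~\eqref{eq:weak} with $Z$ the set of coordinates of a chain. Since $n^2q\lambda^4e^{-3\lambda/2}=o(1)$, a.a.s.
\begin{equation}\label{eq:chain}
\text{no chain contains two edges which are weak for the same }\sigma\in\cC_d(G).
\end{equation}
In particular no restricted clique contains two free edges of $\sigma_G$. Adding all these edges to $G\cap\ext\sigma_G$ therefore gives an undetected graph, so $\ex(G,\cR)\ge b(G)+Y$.

Conversely, let $F$ be a largest undetected subgraph, let $\sigma$ be a maximum cut of $F$, and define $I$ and $D$ by~\eqref{eq:ID}. Proposition~\ref{prop:few} with a small enough $\gamma$ shows that a.a.s.\ $|I|\le\min\{d,n^\tau/4\}$. In particular $\sigma\in\cC_d(G)$. Split $I$ into the set $I_0$ of free edges, the set $I_1$ of the other weak edges, and the rest $I_2$. Call $f\in I$ and $e\in D$ \emph{adjacent} if some $\sigma$-clique on $f$ contains $e$. As $F$ is undetected, every $\sigma$-clique on $f$ contains an element adjacent to $f$.

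Choose an adjacent element for each $f\in I_1$. By~\eqref{eq:chain} these are distinct, so they form a set $D_1$ of size $|I_1|$. Each $f\in I_2$ is adjacent to more than $\eps\lambda$ elements of $D$. Again by~\eqref{eq:chain}, at most one of them lies in $D_1$.

Suppose that $|D\setminus D_1|<|I_2|$, and let $U$ be the set of ends of the edges in $I_2\cup(D\setminus D_1)$. Then $|U|\le4|I_2|$. There are at least $(\eps\lambda-1)|I_2|$ adjacent pairs between $I_2$ and $D\setminus D_1$. Each comes from a restricted clique with three or more vertices in $U$, and each clique accounts for at most $h$ of them. Lemma~\ref{lem:sparse} gives $\eps\lambda-1\le4hA$, which is false for large $n$. Hence $|D|\ge|I_1|+|I_2|$, and $e(F)\le b(G)+|I_0|\le b(G)+Y$.
\end{proof}

\begin{proof}[Proof of the $0$-statement of Theorem~\ref{thm:main}]
Let $nq\ge C$ and $\lambda\le(1-\gamma)\log(n^2q)$. It suffices to show that a.a.s.\ $Y\ge1$. By passing to subsequences we may assume that one of the following three cases holds throughout.

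\smallskip
\noindent\emph{Case 1: $1-q\le n^{-1/2}$.} A.a.s.\ $G$ has at most $n^{3/2}$ non-edges. Then $\sigma_G$ is $o(1)$-balanced by~\eqref{eq:ext}, and has $\Omega(n^2)$ internal edges. Each of them is the only internal pair of $(1+o(1))(n/k)^{r-2}$ sets of size $r$. Given $G$, and since $p=o(1)$, these edges are free independently, each with probability at least $e^{-(1+o(1))\lambda}\ge n^{-2+\gamma}$. So a.a.s.\ one of them is free.

\smallskip
\noindent\emph{Case 2: $1-q>n^{-1/2}$ and $\lambda\to0$.} Here $nq(1-q)\ge C/2$. By Lemma~\ref{lem:unif}, a.a.s.\ $\sigma_G$ has at least $qN/(2k)$ internal edges. The expected number of restricted cliques is $O(\lambda n^2q)=o(qN)$, so a.a.s.\ some internal edge lies in none.

\smallskip
\noindent\emph{Case 3: $1-q>n^{-1/2}$ and $\lambda=\Omega(1)$.} Now $q=\Omega(n^{-1/2})$, so $nq(1-q)\ge n^{1/3}$ and~\eqref{eq:fact} applies. As $\nu\ge(n^2q)^\gamma/(2k)\to\infty$, Chebyshev's inequality gives $Y\ge1$ a.a.s.
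\end{proof}

\section{Open problems}\label{sec:conc}

Theorem~\ref{thm:main} and Proposition~\ref{prop:complete} determine the order of the threshold for all $q\ge C/n$, except when $n(1-q)$ lies between two constants. We close with three questions which our results do not answer.

\smallskip
\noindent{\bf The drop.} Where does the threshold fall from $n^{3-r}$ to $n^{2-r}\log n$, and does it do so at a single value of $n(1-q)$? In this range the maximum cuts of $G$ are closely related to the minimum balanced $(r-1)$-partitions of its sparse complement.

\smallskip
\noindent{\bf The complete graph.} For $q=1$ and $r\ge4$ it is shown in~\cite{ABHP} that there is a sharp threshold $c_nn^{3-r}$, and it is conjectured there that $c_n$ converges. Our method says nothing about this, because $K_n$ is not tame.

\smallskip
\noindent{\bf The range of the window.} Theorem~\ref{thm:window} assumes that $nq(1-q)$ is polynomially large. How far can this be weakened? If a fraction of about $(nq(1-q))^{-1/2}$ of the vertices lies outside the core, as~\cite{HSZ} suggests for $q$ bounded away from $1$, then the natural condition would be $nq(1-q)\gg\log^2n$.

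\end{document}
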